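# Repeated Implementation with Finite Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study full implementation when the same agents meet every period and their preferences are drawn afresh each time. Existing constructions either rely on integer or modulo games, or leave unwanted mixed-strategy equilibria which must be removed by a complexity refinement. We show that a planner who can use lotteries needs neither device, and needs no money. With three or more agents and any discount factor, under two regularity conditions, an efficient social choice function is implementable by finitely many finite mechanisms if and only if it is monotonic in utility differences. Implementation is exact, begins in the first period, and covers every mixed-strategy subgame-perfect equilibrium. With two or more sufficiently patient agents and generic utilities, a social choice function is implementable in this sense if and only if it is efficient in its range.

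## 1 Introduction

Consider three towns which decide every year whether to operate a shared ferry. Their benefits change from year to year. The towns know one another's benefits, but the regional authority which writes the rules does not. The authority wants the ferry to run exactly when the total benefit is positive, while each town would like to overstate its case. Can rules fixed once and for all, with no payments among the towns, produce the right decision every year?

Or consider two divisions of a firm which share a testing facility. Each week, headquarters wants the more urgent job to go first. Both divisions know which job that is, and both always want priority. What procedure prevents them from settling into some other arrangement, such as taking turns?

In both situations the objective depends on the intensity of preferences, so it typically fails the monotonicity condition of Maskin (1999) and cannot be Nash implemented in a single meeting. Repetition helps, because promises about future decisions can serve as a currency. It also hurts, because the agents can use the future to enforce deceptions of their own.

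Lee and Sabourian (2011) show that, with minor qualifications, the social choice functions which can be repeatedly implemented for patient agents are the efficient ones. Their construction uses integer games, which dispose of unwanted behavior by leaving agents without best responses (Jackson, 1992). Lee and Sabourian (2015) turn to finite mechanisms. There, the pure-strategy equilibria yield the desired outcomes, but unwanted mixed equilibria remain and are removed by assuming that agents prefer simpler strategies. This leaves open whether finite mechanisms can achieve repeated implementation without such a refinement.

We show that they can when the planner may randomize. Suppose that the feasible payoff set has full dimension and that no agent always receives a best alternative or always a worst one. Then an efficient social choice function is implementable if and only if it satisfies a weak monotonicity condition (Theorem 1). This holds for every discount factor with three or more agents, and for high discount factors with two. For patient agents and generic utilities all side conditions disappear, and efficiency in the range is necessary and sufficient (Theorem 2).

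Three aspects of these results deserve mention. First, the planner draws on a finite list of finite, simultaneous-move mechanisms, so equilibria exist in every subgame, and every mixed equilibrium is accounted for.

Second, the outcome is correct from the first period. Indeed, with finite mechanisms the planner gains nothing by tolerating mistakes in an initial phase (Proposition 1).

Third, the way uniqueness is obtained may be useful elsewhere. A deadline would permit backward induction, but it would distort the outcome once it arrived. We give each agent the *option* to set a deadline, with a notice period that depends on the date. The option is never exercised, yet it pins down all continuation payoffs.

Section 2 sets out the model. Section 3 constructs the implementing regime and proves Theorem 1. Section 4 treats patient agents, and Section 5 compares the results with earlier work. Auxiliary proofs are in the Appendix.

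## 2 Model

### 2.1 Environment

There are agents $\mathcal I=\{1,\dots,n\}$ with $n\ge2$, a finite set $A$ of alternatives, and a finite set $\Theta$ of states. Let $X=\Delta(A)$ and let $x_0$ be the uniform lottery. In each period $t=1,2,\dots$ a state $\theta^t$ is drawn independently from a distribution with full support. The agents observe it and the planner does not. Agent $i$ maximizes the expectation of $(1-\delta)\sum_t\delta^{t-1}u_i(a^t,\theta^t)$, where $\delta\in(0,1)$.

Without loss of generality $\sum_a u_i(a,\theta)=0$. The vector $\theta_i=u_i(\cdot,\theta)\in\mathbb R^A$ is agent $i$'s *type*, so a lottery $x$ gives him $\theta_i\cdot x$. Let $\Theta_i$ be his set of types, and let $S\subseteq\prod_i\Theta_i$ be the set of type profiles which occur. We use the same symbol for a state and its type profile. We write $|\cdot|$ for the Euclidean norm and $\Lambda=\max_{i,a,\theta}|u_i(a,\theta)|$.

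A *rule* is a map $r:\Theta\to X$, and its *value* is $v(r)=\mathbb E[u(r(\theta),\theta)]\in\mathbb R^n$. These values form a polytope $V$. Each point of $V$ is the value of a rule which depends only on the type profile. The planner's objective is a rule $f$, the social choice function (SCF), and we put $v^*=v(f)$.

The SCF is *efficient* if no $z\in V$ satisfies $z\ge v^*$ and $z\ne v^*$. Since $V$ is a polytope, there are then weights $\lambda_i>0$ summing to one such that

$$\lambda\cdot z\le\lambda\cdot v^*\quad\text{for all }z\in V.\tag{1}$$

The SCF is *non-extreme* if $\min_{z\in V}z_i<v_i^*<\max_{z\in V}z_i$ for every $i$.

### 2.2 Regimes

A *mechanism* consists of finite message sets and a map from message profiles to $X$. A *regime* is a countable set of nodes, each carrying a mechanism. The first node is drawn from a finitely supported lottery. So is each later node, the lottery depending on the current node and messages. A regime is *finite* if only finitely many distinct mechanisms appear in it. It may still keep a calendar.

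The planner commits to a regime. In each period the agents observe the node, the state and the entire past, and send messages simultaneously. *Equilibrium* means subgame-perfect equilibrium in behavior strategies. Every regime has one, since this is true of any discounted game with observed actions, bounded payoffs and finitely many moves per period (Fudenberg and Levine, 1983).

The *value* of an equilibrium is its vector of expected payoffs, which lies in $V$. A regime *delivers* $z$ if all its equilibria have value $z$.

An *allocation* is a pair $(x,z)\in X\times\mathbb R^n$ of a current lottery and a continuation value. With $\rho=(1-\delta)/\delta$, agent $i$ ranks allocations at state $\theta$ by

$$U_i(x,z;\theta)=\rho\,\theta_i\cdot x+z_i .$$

The value of an equilibrium is $\delta$ times the expectation of $U$ in its first period. The desired allocation is $F(\theta)=(f(\theta),v^*)$, and $\delta\,\mathbb E[U(F(\theta);\theta)]=v^*$.

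### 2.3 An Example

Suppose that the towns' net benefits from running the ferry are as follows.

| State | Town 1 | Town 2 | Town 3 | Desired decision |
|---|---|---|---|---|
| I | 4 | −1 | −1 | run |
| II | 6 | −1 | −1 | run |
| III | 1 | −1 | −1 | cancel |
| IV | −1 | 3 | 1 | run |

Here $V$ has full dimension, and the SCF is efficient and non-extreme. Preferences over lotteries are identical in states I and III, so no one-shot mechanism implements it. With repetition, town 1 can expose a claim of I in state III. It offers to cancel in return for a future favor which it would refuse in state I.

A claim of I in state II is different. It is harmless, but nobody can expose it in this way. A finite mechanism must tolerate such claims without creating mixed equilibria in which the towns fail to coordinate on a claim.

### 2.4 Monotonicity and Implementation

**Definition 1.** A regime *implements* $f$ if, in every equilibrium, the lottery selected in each period $t\ge1$ is $f(\theta^t)$ with probability one. The SCF is *finitely implementable* if some finite regime implements it.

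**Definition 2.** A type $\theta_i$ *challenges* the state $s$ if $(\theta_i-s_i)\cdot(x-f(s))>0$ for some $x\in X$. The SCF is *monotonic* if, whenever $f(s)\neq f(\theta)$, some agent's type $\theta_i$ challenges $s$.

This is Maskin monotonicity when continuation values are treated as money. It does not involve $\delta$. A monotonic SCF depends only on the type profile, so we may regard it as a function on $S$. The next observation restates the absence of a challenge.

**Observation 1.** If $\theta_i$ does not challenge $s$, then for all $x,z,z'$,
$$U_i(x,z;\theta)-U_i(f(s),z';\theta)\le U_i(x,z;s)-U_i(f(s),z';s).$$

**Proposition 1.** *Suppose that for some regime and some $T$, every equilibrium selects $f(\theta^t)$ with probability one in all periods $t\ge T$. Then the regime started at one of its nodes implements $f$, and $f$ is monotonic.*

*Proof.* Suppose that every node reachable in period $T$ starts a regime with an equilibrium that errs with positive probability. Attach these equilibria to those nodes, and solve the first $T-1$ periods by backward induction. This gives an equilibrium which errs in some period $t\ge T$, a contradiction.

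Now take an equilibrium of an implementing regime, and states $s,\theta$ such that no $\theta_i$ challenges $s$. Modify the strategies so that, if the first state is $\theta$, the agents behave forever as though it had been $s$. Play from period 2 on is still in equilibrium. In period 1 at $s$, all equilibrium message profiles yield $f(s)$, so by Observation 1 no first-period deviation is profitable at $\theta$. The modified profile is therefore an equilibrium, and $f(s)=f(\theta)$. ∎

## 3 Implementing Regime

**Theorem 1.** *Suppose that $V$ has nonempty interior and that $f$ is efficient and non-extreme.*

*(a) If $n\ge3$, then for every $\delta\in(0,1)$, $f$ is finitely implementable if and only if it is monotonic.*

*(b) If $n=2$, the same holds for all $\delta$ sufficiently close to one.*

Proposition 1 gives necessity. For the rest of the proof, assume that $f$ is monotonic, and that either $n\ge3$ or $\delta$ is close to one. We first build a static game $\Gamma$ whose outcomes are allocations, and then embed it in a regime.

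### 3.1 Preliminary Results

Two lemmas, proved in the Appendix, supply the building blocks. The first is a version of the construction of Abreu and Matsushima (1992). Each agent reports a type $\hat\theta_i\in\Theta_i$, together with a profile $s_i^k\in S$ for each of $K$ *rounds*. All these reports are simultaneous. Write $\mathbf s^k=(s_i^k)_{i\in\mathcal I}$.

**Lemma 1.** *Let $H$ map $S^n\times\prod_i\Theta_i$ to allocations. Suppose that for every $\theta\in S$ and every $i$:*

- *(H1) $\hat\theta_i=\theta_i$ maximizes $U_i(H(\mathbf s,\hat\theta);\theta)$, for all $\mathbf s$ and $\hat\theta_{-i}$;*
- *(H2) reporting $\theta$ maximizes $U_i(H(\mathbf s,\theta);\theta)$ over agent $i$'s entry of $\mathbf s$, when all other entries are $\theta$.*

*For every $\zeta>0$ there are $K$, $\gamma\in(0,\zeta]$ and a map $G$ from reports to allocations with the following properties, where $\bar H=\frac1K\sum_kH(\mathbf s^k,\hat\theta)$.*

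*(a) $G$ and $\bar H$ differ by at most $\zeta$ in every payoff and in every coordinate of the continuation value. Changing one report $s_i^k$ changes every payoff from $\bar H$ by at most $\zeta$.*

*(b) An agent who replaces a false type report by the true one gains at least $\gamma$ under $G$, whatever the remaining reports.*

*(c) If all type reports and all reports in rounds before $k$ are true, an agent who replaces a false round-$k$ report by the true one gains at least $\gamma$ under $G$.*

The second lemma identifies promises which the planner can keep in *every* equilibrium.

**Lemma 2.** *There is an open convex set $O\subseteq V$ with the following properties.*

*(a) For each compact $C\subset O$, there is a finite list of mechanisms such that every point of $C$ is delivered by a regime using only that list.*

*(b) $v^*$ lies in the closure of $O$, and for each $i$ there is $z^i\in O$ with $z^i_i=v_i^*$.*

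*(c) There is a map $h$ from $S^n$ to allocations such that $h(s,\dots,s)=F(s)$, continuation values at non-unanimous profiles lie in $O$, and truthful reporting is a Nash equilibrium of $h$ at every state.*

### 3.2 Message Space

A message of agent $i$ in $\Gamma$ is
$$m_i=(\hat\theta_i,s_i^1,\dots,s_i^K,\phi_i)\in\Theta_i\times S^K\times\{0,1\}.$$
If $\phi_i=1$, the message is *flagged* and its reports are unrestricted. If $\phi_i=0$, it is *plain*. A plain message must report the same profile $s$ in every round, which we call its *claim*, and its type report must not challenge $s$.

A message profile is an *agreement on $s$* if all its messages are plain and claim $s$. An agreement may contain type reports $\hat\theta_i\ne s_i$.

### 3.3 Outcome

An agreement on $s$ yields $\Gamma(m)=F(s)$. To define the other outcomes, we specify $H$.

At a non-unanimous $\mathbf s$, let $H(\mathbf s,\hat\theta)=h(\mathbf s)$. At $\mathbf s=(s,\dots,s)$, let $b_i=0$ if $\hat\theta_i$ does not challenge $s$. Otherwise let $b_i=x-f(s)$ for a fixed $x\in X$ maximizing $(\hat\theta_i-s_i)\cdot x$. For a constant $\pi\in(0,1/n]$, put
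$$H(\mathbf s,\hat\theta)=\Big(f(s)+\pi\sum_jb_j,\ \big(v_i^*-\pi\rho\,s_i\cdot b_i\big)_{i\in\mathcal I}\Big).$$

Agent $i$'s type report affects his payoff from $H$ only through the term
$$\pi\rho\,(\theta_i-s_i)\cdot b_i,\tag{2}$$
which the truth maximizes. Thus (H1) holds, and (H2) follows from Lemma 2(c). Let $G$ be given by Lemma 1. Also fix $g>0$ such that (2) is at least $g$ whenever $\hat\theta_i=\theta_i$ challenges $s$.

### 3.4 Transfers of Continuation Value

If $m$ is not an agreement, $\Gamma(m)$ is $G(m)$ with three vectors added to its continuation value. The first is
$$\tau^1(m)=\varepsilon\sum_{j:\phi_j=1}(z^j-v^*).$$
It moves the continuation value into $O$, where there is room for individual rewards and fines. An agent's own flag does not affect his coordinate of $\tau^1$.

The second depends on whether some *other* agent contradicts himself:
$$\tau_i^2(m)=\begin{cases}c,&\text{if for some }j\ne i,\ \hat\theta_j\text{ differs from the type of }j\text{ in }s_j^1;\\-c,&\text{otherwise.}\end{cases}$$

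The third is a charge for the flag, $\tau_i^3(m)=-\phi_i\gamma/2$.

We now choose the constants. Consider the finitely many points $z+\varepsilon\sum_{j\in J}(z^j-v^*)$, where $z$ is a continuation value of $h$ and $J\subseteq\mathcal I$, omitting the case $z=v^*$, $J=\emptyset$. Choose $\varepsilon\in(0,1/n]$ so small that they all lie in $O$. For $z\in O$ this is possible because $O$ is open. For $z=v^*$, the point is a convex combination of $v^*$ and points of $O$, with positive weight on the latter.

Let $C$ be the convex hull of these points. Take $\omega>0$ such that changing each coordinate of a point of $C$ by at most $\omega$ leaves it in $O$. Choose $\pi$ so that $|\pi\rho\,s_i\cdot b_i|\le\omega/2$ always. Finally, set
$$c=\min\{g/2,\ \omega/4\},\qquad\zeta=c/4.$$

A profile which is not an agreement either contains a flag or is non-unanimous in every round. Its continuation value is therefore within $\omega/2+\zeta+c+\gamma/2<\omega$ of a point of $C$ in each coordinate. Hence *all continuation values of $\Gamma$ outside agreements lie in $O$.* Call this finite set $Z$.

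### 3.5 Deadlines and Notice

For each $j$, pick $\underline z^j\in O$ with $\underline z_j^j<v_j^*$. For $J\subseteq\mathcal I$, let
$$e^J=\kappa\sum_{j\in J}(\underline z^j-v^*).$$
Here $\kappa\in(0,1/n]$ is so small that the compact set $\{z+ae^J:z\in Z,\ a\in[0,1],\ J\subseteq\mathcal I\}$ lies in $O$. For $J\neq\emptyset$, we also have $v^*+e^J\in O$.

For nonempty $J$, define *deadline regimes* $R(J,L)$ recursively. The regime $R(J,0)$ delivers $v^*+e^J$. The regime $R(J,L+1)$ begins with the messages and lotteries of $\Gamma$. After an agreement it moves to $R(J,L)$. After any other profile, to which $\Gamma$ assigns the continuation value $z$, it delivers $z+\delta^Le^J$.

The implementing regime has one *main node* for each period $t$ and starts at main node 1. It depends on notice periods $L_1,L_2,\dots$, chosen below. At main node $t$, each agent sends a message of $\Gamma$ and says whether he *gives notice*. The lottery is that of $\Gamma(m)$. With $J$ the set of agents who give notice, the regime continues as follows.

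1. If $m$ is not an agreement and has continuation value $z$ in $\Gamma$, it delivers $z+\delta^{L_t}e^J$.
2. If $m$ is an agreement and $J\ne\emptyset$, it moves to $R(J,L_t)$.
3. If $m$ is an agreement and $J=\emptyset$, it moves to main node $t+1$.

By Lemma 2(a), this can be done with a finite regime, whatever the notice periods.

### 3.6 Proof Sketch

In $\Gamma$, an agent reports his true type whenever there is any chance that agreement fails. If all type reports are true, an agreement on a false profile requires someone to contradict himself. Another agent then profits from breaking the agreement, and the remaining lies unravel round by round. If some type report is false, agreement must be certain and nobody can challenge it. By monotonicity, the outcome is right in both cases.

At a main node, the continuation value after an agreement is chosen by the agents' strategies and need not be $v^*$. By giving notice, however, an agent can replace it with something close to $v^*$. To forgo a profitable deviation in $\Gamma$, he must therefore be paid a premium over $v^*$. Efficiency makes the weighted sum of these premiums nonpositive. With long notice, play is thus close to an equilibrium of $\Gamma$, *whatever happens later*. Choosing each notice period after the earlier ones turns this approximation into an exact result.

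### 3.7 Proof of Implementation

#### 3.7.1 Equilibria of the Static Game

Fix the true state $\theta$ and a mixed Nash equilibrium of $\Gamma$. A message is *used* if it has positive probability. Two calculations recur.

**Observation 2.** Suppose that agent $i$ makes a correction covered by Lemma 1(b) or (c), possibly raising his flag as well. If neither the old nor the new profile is an agreement, his payoff changes as follows.

| $G$ | $\tau_i^1$ | $\tau_i^2$ | $\tau_i^3$ | Total |
|---|---|---|---|---|
| $\ge\gamma$ | $0$ | $0$ | $\ge-\gamma/2$ | $>0$ |

**Observation 3.** Suppose that all agents other than $i$ send plain messages claiming $s$. If $m$ is not an agreement, agent $i$'s payoff is within $2\zeta$ of $U_i(\bar H(m);\theta)+\tau_i^2(m)$, because $\tau^1_i(m)=0$. In particular, if $\theta_i$ challenges $s$, the message $(\theta_i,s,\dots,s,1)$ improves on $F(s)$ by at least $g-c-2\zeta>0$.

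**Claim 1.** *If a used message $m_i$ has a false type report, then $(m_i,m_{-i})$ is an agreement for every used $m_{-i}$.*

*Proof.* Let agent $i$ replace the type report by $\theta_i$. If $m_i$ is plain and $\theta_i$ challenges its claim, let him also raise his flag. A profile which was not an agreement does not become one, and there he gains strictly by Observation 2. An agreement either remains an agreement with the same outcome, or turns into a challenge, which is profitable by Observation 3. The deviation is therefore profitable unless $m_i$ yields an agreement with probability one. ∎

**Claim 2.** *If all used type reports are true, every agent sends the plain message $(\theta_i,\theta,\dots,\theta,0)$ with probability one.*

*Proof.* First suppose that an agreement on some $s\ne\theta$ has positive probability. Choose $j$ with $s_j\neq\theta_j$, and an agent $i\ne j$. Let $i$ alter his plain message claiming $s$ by raising the flag and reporting $\theta$ in round 1. Where the old profile was not an agreement, he gains by Observation 2. Where it was, agent $j$ contradicts himself, so $\tau_i^2=c$. There, by Lemma 1(a) and Observation 3, agent $i$ gains at least $c-3\zeta>0$. Hence only agreements on $\theta$ can occur.

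Next suppose that some used message is false in some round, and let $k$ be the earliest such round over all agents. A message which is false in round $k$ never belongs to an agreement that occurs. By Observation 2, correcting round $k$ and flagging the message is profitable. Hence all reports are true.

Finally, suppose that agent $i$ uses a flagged message. He may lower the flag, since $\theta_i$ does not challenge $\theta$. If someone else flags, this saves $\gamma/2$. If nobody else does, then $\tau_i^2=-c$, and he gains at least $c-2\zeta>0$ by Observation 3. So no flag is used. ∎

**Claim 3.** *In every Nash equilibrium of $\Gamma$ at $\theta$, with probability one the messages form an agreement with outcome $F(\theta)$.*

*Proof.* By Claim 2, we may assume that a used message $m_i$ has a false type report. By Claim 1, $m_i$ and all used messages of the other agents are plain and claim the same $s$. Agent $i$'s equilibrium payoff is thus $U_i(F(s);\theta)$. By Observation 3, $\theta_i$ does not challenge $s$.

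Suppose that $i$ also uses a message $m_i'$ which is not a plain claim of $s$. Then every used message of every other agent fails to produce an agreement with positive probability. By Claim 1 their type reports are true, so $m_{-i}$ is deterministic. If $\tau^2_i=c$ at this $m_{-i}$, raising the flag on $m_i$ would gain at least $c-2\zeta$. Hence $\tau_i^2=-c$.

No round of $(m_i',m_{-i})$ gives agent $i$ more than $U_i(F(s);\theta)$ under $H$. In a unanimous round, this holds because (2) is nonpositive. In any other round, it follows from Lemma 2(c) at $s$ and Observation 1. By Observation 3, $m_i'$ falls short of the equilibrium payoff by at least $c-2\zeta$, a contradiction.

There is therefore an agreement on $s$ with probability one. By Observation 3, no agent's true type challenges $s$. Monotonicity gives $f(s)=f(\theta)$. ∎

#### 3.7.2 Bounding Continuation Values

**Claim 4.** *The regime $R(J,L)$ delivers $v^*+\delta^Le^J$.*

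*Proof.* This holds for $L=0$. If it holds for $L$, the first period of $R(J,L+1)$ is the game $\Gamma$ with the constant vector $\delta^Le^J$ added to payoffs. By Claim 3, every equilibrium has value $\delta\,\mathbb E[U(F(\theta);\theta)]+\delta^{L+1}e^J=v^*+\delta^{L+1}e^J$. ∎

Consider an equilibrium of the regime, at a main node with notice period $L$ and current state $\theta$. Let $w(m)\in V$ be the expected continuation value after an agreement $m$ without notice. By Claim 4, current play is a Nash equilibrium of the finite game with payoffs
$$U_i(\Gamma(m);\theta)+\delta^Le_i^J+\mathbf 1\{m\text{ is an agreement and }J=\emptyset\}\,\big(w_i(m)-v_i^*\big).\tag{3}$$
We study this game for arbitrary maps $w$ from agreements to $V$.

**Claim 5.** *If $w\equiv v^*$, then in every Nash equilibrium of (3) nobody gives notice, and the messages form an agreement with outcome $F(\theta)$.*

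*Proof.* The last term of (3) vanishes. Giving notice changes agent $i$'s payoff by $\delta^L\kappa(\underline z_i^i-v_i^*)<0$, whatever else happens. So nobody gives notice, and Claim 3 applies. ∎

**Claim 6.** *As $L\to\infty$, the Nash equilibrium payoffs of (3) converge to $U(F(\theta);\theta)$, uniformly over $w$ and over equilibria.*

*Proof.* Take an equilibrium of (3), and let $\sigma$ be the mixed profile of $\Gamma$ which it induces. Let $P_i$ be agent $i$'s payoff from $\sigma$ in $\Gamma$, and let $Q_i\ge0$ be his gain in $\Gamma$ from switching to a best response. Let $\Delta_i$ be the expectation of the last term of (3), and put $\nu=\delta^L\max_{i,J}|e_i^J|$.

Agent $i$'s equilibrium payoff is within $\nu$ of $P_i+\Delta_i$. By giving notice and best responding in $\Gamma$, he secures at least $P_i+Q_i-\nu$. Hence $0\le Q_i\le\Delta_i+2\nu$.

By (1), $\lambda\cdot\Delta\le0$. The nonnegative numbers $\lambda_i(\Delta_i+2\nu)$ therefore sum to at most $2\nu$, and
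$$0\le Q_i\le\Delta_i+2\nu\le2\nu/\lambda_i .$$
Along any sequence of maps $w$ and equilibria with $L\to\infty$, both $Q$ and $\Delta$ tend to zero. Every limit point of $\sigma$ is then a Nash equilibrium of the finite game $\Gamma$. By Claim 3, $P\to U(F(\theta);\theta)$. ∎

#### 3.7.3 Implementation

**Claim 7.** *The notice periods can be chosen so that the regime started at any main node delivers $v^*$.*

*Proof.* For $E\subseteq V$, let $\Psi_L(E)$ be the convex hull of the vectors $\delta\,\mathbb E[y(\theta)]$, where each $y(\theta)$ is a Nash equilibrium payoff of (3) at $\theta$ for some $w$ with values in $E$. The operator $\Psi_L$ preserves inclusion.

By a *ball*, we mean the intersection of $V$ with a ball of positive radius centered at $v^*$. Claim 5 and the closed graph of the Nash correspondence give (A) below, and Claim 6 gives (B).

- (A) For every $L$ and every ball $N$, there is a ball $N'$ with $\Psi_L(N')\subseteq N$.
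- (B) For every ball $N$, there is $L$ with $\Psi_L(V)\subseteq N$.

Set $L_1=0$. Given $L_1,\dots,L_{k-1}$, finitely many applications of (A) yield a ball $N_k$ such that
$$\Psi_{L_t}\circ\dots\circ\Psi_{L_{k-1}}(N_k)\ \text{ lies within distance }1/k\text{ of }v^*\text{ for every }t<k .$$
By (B), choose $L_k$ with $\Psi_{L_k}(V)\subseteq N_k$.

In the resulting regime, let $E_t$ be the convex hull of the equilibrium values at main node $t$. Then $E_t\subseteq\Psi_{L_t}(E_{t+1})$ for every $t$. In particular $E_k\subseteq N_k$, so $E_t$ lies within $1/k$ of $v^*$ for every $k>t$. Hence $E_t=\{v^*\}$. ∎

By Claim 7, $w\equiv v^*$ at every main node in every equilibrium. By Claim 5, the lottery at main node $t$ is $f(\theta^t)$, and play moves to main node $t+1$. This proves Theorem 1. ∎

### 3.8 Discussion

The same mechanism is played in every period on the equilibrium path. If $f$ is deterministic, the planner randomizes only off that path.

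A planner who cares only about payoffs can dispense with monotonicity.

**Corollary 1.** *Suppose that $V$ has nonempty interior, $f$ is efficient and non-extreme, and either $n\ge3$ or $\delta$ is close to one. Then some SCF with value $v(f)$ is finitely implementable.*

*Proof.* Write $v^*=\sum_k\alpha_kv^k$ as a convex combination of vertices of $V$, with all $\alpha_k>0$. Each $v^k$ maximizes $\lambda\cdot z$. Perturbing $\lambda$ gives strictly positive weights $\lambda^k$ for which $v^k$ is the unique maximizer. Let $f_k(\theta)$ be the first maximizer of $\lambda^k\cdot u(\cdot,\theta)$ in a fixed ordering of $A$. Then $f'=\sum_k\alpha_kf_k$ has value $v^*$.

Suppose that no $\theta_i$ challenges $s$ under $f'$. Then each $f_k(s)$ maximizes $u_i(\cdot,\theta)-u_i(\cdot,s)$ for every $i$. The maximizers of $\lambda^k\cdot u$ at $\theta$ thus form a subset of those at $s$, and this subset contains $f_k(s)$. Hence $f_k(\theta)=f_k(s)$ for all $k$. So $f'$ is monotonic, and Theorem 1 applies. ∎

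Non-extremeness cannot simply be deleted from Theorem 1. Let there be two agents, alternatives $a,b$, and states $s,\theta$. Agent 1 prefers $a$ at $s$ and is indifferent at $\theta$. Agent 2 has the same type in both states and prefers $b$. The SCF with $f(s)=a$ and $f(\theta)=b$ is efficient and monotonic, and $V$ has full dimension. Yet in any implementing regime, behaving at a first state $\theta$ as though it were $s$ would be an equilibrium. Agent 1 would receive his highest feasible payoff, and agent 2's incentives would be unchanged.

## 4 Patient Agents

Let $f:\Theta\to A$ be deterministic, with range $B=f(\Theta)$. Following Lee and Sabourian (2011), $f$ is *efficient in its range* if its value is not Pareto dominated by that of a rule into $\Delta(B)$. It is *weakly efficient in its range* if no such rule is strictly better for every agent. We call $f$ *strictly utilitarian in its range* if, for some strictly positive weights $\lambda$, $f(\theta)$ is the unique maximizer of $\lambda\cdot u(\cdot,\theta)$ on $B$ at every $\theta$. Finally, $f$ has *no ties* if no agent is indifferent at any $\theta$ between $f(\theta)$ and another member of $B$.

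**Theorem 2.** *Let $n\ge2$ and let $f$ be deterministic.*

*(a) If $f$ is strictly utilitarian in its range and has no ties, it is finitely implementable for all $\delta$ close to one.*

*(b) If $f$ is implementable for discount factors arbitrarily close to one, it is weakly efficient in its range.*

*(c) For all utility profiles outside a closed set of Lebesgue measure zero, $f$ is finitely implementable for all $\delta$ close to one if and only if it is efficient in its range.*

The theorem assumes no monotonicity, full dimension or bad outcome. The reason is that the planner may discard the alternatives outside $B$ and consult only some of the agents. A minimal group whose weighted utility singles out $f$ is either a single agent or satisfies all the hypotheses of Theorem 1. Part (b) is the necessity result of Lee and Sabourian (2011), which we verify for the present solution concept. The proof is in Appendix A.3.

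## 5 Related Literature

The closest papers are those of Lee and Sabourian. Their 2011 paper introduces the model, together with the idea that efficiency determines continuation payoffs once each agent can secure his target payoff. Claim 6 uses an approximate form of that idea. Their general sufficiency theorem obtains the desired outcomes from the second period on, using integer games. Their 2015 paper uses a history-dependent sequence of finite mechanisms, whose mixed equilibria are Pareto dominated and are eliminated by a complexity refinement. Theorems 1 and 2 eliminate all unwanted equilibria without a refinement, from the first period. Two differences run the other way. Our construction relies on lotteries, and the 2011 theorem covers all Nash equilibria, whereas we cover the subgame-perfect ones, as in the 2015 paper.

Mezzetti and Renou (2017) show that a condition called dynamic monotonicity is necessary and almost sufficient for repeated implementation at any discount factor. Āzacis and Vida (2019) give a necessary and sufficient condition. They also show that for efficient SCFs it reduces to a weakening of Maskin monotonicity in which continuation payoffs act as side payments. Definition 2 expresses that idea in our setting, and the second half of the proof of Proposition 1 is the standard necessity argument. Both papers use mechanisms with integer or modulo games. Our contribution is sufficiency with finite mechanisms and mixed strategies.

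The static game borrows several devices. The rounds and the fine on the first deviator are due to Abreu and Matsushima (1992), whose implementation is virtual. Chen, Kunimoto, Sun and Xiong (2022) obtain exact mixed-strategy implementation in one-shot problems with money. From them we take challenges for which the true type is the best report, and the distinction between true and false type reports which organizes Claims 1–3. Eliciting an agent's own information only when something is amiss, without punishing self-contradiction as such, is used both there and by Banerjee, Chen and Sun (2021). These static theorems cannot be applied directly here. Continuation values near the Pareto frontier cannot be adjusted freely, and after an agreement they are selected by the agents themselves.

## 6 Conclusion

Efficient social choice functions can be repeatedly implemented without integer games, money or a complexity refinement. For patient agents and generic utilities, efficiency in the range remains the exact boundary of implementation when mechanisms must be finite and all mixed equilibria count.

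We have not characterized which inefficient SCFs are finitely implementable at a fixed discount factor. It also remains open whether the lotteries, or the dependence of the notice period on the date, can be removed.

## A Appendix

### A.1 Proof of Lemma 1

Choose $\eta>0$ so that $x_0+\eta\sum_j\hat\theta_j\in X$ for all type reports, and define the allocation
$$Y(\hat\theta)=\Big(x_0+\eta\sum_j\hat\theta_j,\ \big(-\tfrac12\rho\eta|\hat\theta_i|^2\big)_{i\in\mathcal I}\Big).$$
Replacing $\hat\theta_i\neq\theta_i$ by $\theta_i$ raises agent $i$'s payoff from $Y$ by $\frac12\rho\eta|\hat\theta_i-\theta_i|^2$. Let $d>0$ be a lower bound on these gains, and let $M$ bound all payoff differences under $H$.

Choose $\alpha\in(0,1)$ so small that mixing any average of values of $H$ with $Y$, with weight $\alpha$ on $Y$, changes payoffs and continuation coordinates by at most $\zeta/2$. Put $\beta=\min\{\zeta/4,\alpha d/2\}$, take a positive integer $K\ge M/\beta$, and set $\gamma=\beta/(K+1)$.

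Let $G$ be $(1-\alpha)\bar H+\alpha Y$, with two fines deducted from agent $i$'s continuation value:

- He pays $\gamma$ for each round $k$ with $s_i^k\ne\hat\theta$.
- He pays $\beta$ if $s_i^k\neq\hat\theta$ in the first round $k$ in which anyone's report differs from $\hat\theta$.

The fines total at most $2\beta-\gamma<\zeta/2$, and $M/K\le\beta$. This gives (a). By (H1), correcting a type report gains at least $\alpha d-(2\beta-\gamma)\ge\gamma$, which is (b).

For (c), note that agent $i$ pays $\beta$ before the correction, and that the correction saves $\gamma$. If all other round-$k$ reports are true, his payoff from $\bar H$ does not fall, by (H2). Otherwise he also saves $\beta$, and loses at most $M/K\le\beta$ from $\bar H$. ∎

### A.2 Proof of Lemma 2

Let $D\subseteq V$ be the set of values delivered by finite regimes, let $\bar D$ be its closure, and let $O$ be its interior. Selecting $x_0$ forever delivers $0$. The set $D$ is convex because the first node may be random, so $O$ is also the interior of $\bar D$. A compact subset of $O$ lies in the convex hull of finitely many points of $O$, which proves (a).

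**Step 1: Rewarding one agent.** Put $\mu_i=\mathbb E|\theta_i|/|A|$, which is positive because $V$ has full dimension. We find $y^i\in D$ with $y_i^i\ge\mu_i/2$.

Let agent $i$ alone choose in each period among $x_0$ and the lotteries $x_0+\hat\theta_i/(|A|\,|\hat\theta_i|)$ for $\hat\theta_i\in\Theta_i\setminus\{0\}$. After choosing $x_0$ he keeps this right. After any other choice he loses it with probability $q>0$, and $x_0$ is then selected forever.

His optimal value $y_i^i$ is at most $\mu_i$. By always choosing his favorite lottery he obtains at least $(1-\delta)\mu_i/(1-\delta+\delta q)$, which exceeds $\mu_i/2$ for small $q$. If $\theta_i=0$, then $x_0$ is his unique optimal choice. If $\theta_i\ne0$, the lottery in direction $\theta_i$ is uniquely optimal, provided that $q\mu_i<\rho|\theta_i|/|A|$. For small $q$, all equilibria thus have the same outcomes, and hence the same value $y^i$.

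**Step 2: The set $O$ is nonempty.** Fix $z\in D$ and a rule $r:S\to X$, extended arbitrarily to $\prod_i\Theta_i$. Ask each agent for his type, and assign the lottery and continuation value
$$x_0+\eta\sum_j\hat\theta_j+\xi\big(r(\hat\theta)-x_0\big),\qquad\delta z+\frac{1-\delta}{n}\sum_j\Big(1-\frac{n\eta|\hat\theta_j|^2}{2\delta y_j^j}\Big)y^j .$$

Choose $\eta>0$ so that $x_0/2+\eta\sum_j\hat\theta_j\ge0$ and $n\eta|\hat\theta_j|^2\le\delta\mu_j$ for all reports. For $\xi\in(0,1/2]$, the first expression is then a lottery. The second is a convex combination of $z$, the $y^j$ and $0$, so it lies in $D$.

Correcting a false type report gains at least $\rho(\eta|\hat\theta_i-\theta_i|^2/2-2\xi\Lambda)$. For small $\xi$, the truth is therefore strictly dominant. The constants $\eta,\xi$ do not depend on $z$ or $r$, and one choice works for all $\delta\ge1/2$.

This regime delivers $\delta^2z+(1-\delta)(\bar y+\xi v(r))$, where the vector $\bar y$ does not depend on $z$ or $r$. Iterating from $z=0$ shows that $(\bar y+\xi v(r))/(1+\delta)\in\bar D$. Thus $\bar D$ contains a translate of $\xi V/(1+\delta)$. Consequently $O$ is nonempty and has closure $\bar D$. Moreover, for $\delta\ge1/2$, $\bar D$ contains a cube whose size does not depend on $\delta$.

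**Step 3: Approaching the value of a rule.** For $z\in O$, call $(r,z)$ *enforceable* if some map $h':S^n\to X\times O$ satisfies $h'(s,\dots,s)=(r(s),z)$ and has truthful reporting as a Nash equilibrium at every state.

Apply Lemma 1 to $H=h'$, which ignores the type reports. For small $\zeta$, all continuation values of $G$ lie in $O$. By parts (b) and (c) of that lemma, the only Nash equilibrium of $G$ is truthful. Letting $\zeta\to0$ gives $\delta z+(1-\delta)v(r)\in\bar D$.

Now let $N\subseteq O$ be nonempty and open. Suppose that $(r,z)$ is enforceable for every $z\in O$ in the convex hull of $N\cup\{v(r)\}$. By induction on $k$, the open set $\delta^kN+(1-\delta^k)v(r)$ lies in $\bar D$, and hence in $O$. Therefore $v(r)\in\bar D$.

**Step 4: Three or more agents.** Every $(r,z)$ with $z\in O$ is enforceable. Assign $(r(s),z)$ when at least $n-1$ agents report $s$, and $(x_0,z)$ otherwise. By Step 3, $\bar D=V$, so $O$ is the interior of $V$. Part (b) now follows from non-extremeness.

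For (c), let $h$ assign $(f(s),z^i)$ when agent $i$ alone dissents from a common report $s$. At all remaining non-unanimous profiles, let it assign $(x_0,z^1)$.

**Step 5: Two agents.** Take $\delta\ge1/2$. Let $r^i$ select a favorite alternative of agent $i$ at each type profile, and put $p^i=v(r^i)$. Every $(r^i,z)$ with $z\in O$ is enforceable, by following agent $i$'s report. Hence $p^1,p^2\in\bar D$. Non-extremeness gives $p^i_i>v_i^*$, and efficiency then gives $p_j^i<v_j^*$ for $j\ne i$. So $O$ has points with $i$-th coordinate on both sides of $v_i^*$, and by convexity it contains a suitable $z^i$.

The function $\psi(z)=(z_1-v_1^*)-(z_2-v_2^*)$ is bounded on $V$, and $\psi(p^1)>0>\psi(p^2)$. There is therefore a convex combination $\bar z$ of $p^1$, $p^2$ and the center of the square from Step 2 such that $\psi(\bar z)=0$ and the weight on the center is a positive constant independent of $\delta$. Since $\bar z-v^*$ is a multiple of $(1,1)$, efficiency gives $\bar z\le v^*$. Also, $\bar D$ contains the square of half-width $3\ell$ around $\bar z$, for some $\ell>0$ independent of $\delta$.

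Let $z^0=\bar z-(2\ell,2\ell)\in O$, and let $N$ be the open square of half-width $\ell$ around $\bar z$. Every $z$ in the convex hull of $N\cup\{v^*\}$ satisfies $z_i\ge z_i^0+\ell$ for both agents. Suppose that $\rho\Lambda\le\ell$, as holds for $\delta$ close to one. Assign $(f(s),z)$ to a common report $s$, and $(x_0,z^0)$ to any disagreement. Truthful reporting is then a Nash equilibrium. Step 3 gives $v^*\in\bar D$, completing (b). The same assignment with $z=v^*$ gives (c). ∎

### A.3 Proof of Theorem 2

**(a)** A constant SCF is trivially implementable, so let $|B|\ge2$. Replace $A$ by $B$ and renormalize the types. Let $J\subseteq\mathcal I$ be minimal such that, for some positive weights $(\lambda_j)_{j\in J}$, $f(\theta)$ uniquely maximizes $\sum_{j\in J}\lambda_ju_j(\cdot,\theta)$ at every $\theta$. Give each agent outside $J$ a single message. If $J$ has one member, let him choose from $B$ in every period. Otherwise we check the hypotheses of Theorem 1 for the group $J$.

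The functions $u_j$, $j\in J$, are linearly independent on $B\times\Theta$. If they were not, we could move the weights along a linear dependence until one of them reached zero. This would leave the weighted sum unchanged and contradict minimality. Given the normalization, no nonzero weighted sum of these utilities has the same expectation under all rules. The group's payoff set therefore has nonempty interior.

If $v_j^*$ were agent $j$'s highest feasible payoff, then, as there are no ties, $\{j\}$ could replace $J$. If it were his lowest, $f(\theta)$ would minimize $u_j(\cdot,\theta)$ at every state, and $J\setminus\{j\}$ could replace $J$. So $f$ is non-extreme. It is efficient for the group because the weights are positive.

Finally, if $f(s)\ne f(\theta)$, uniqueness of the maximizers gives
$$\sum_{j\in J}\lambda_j(\theta_j-s_j)\cdot\big(f(\theta)-f(s)\big)>0.$$
Thus some $\theta_j$ with $j\in J$ challenges $s$. So $f$ is monotonic for the group, and Theorem 1 applies.

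**(b)** Suppose that a rule into $\Delta(B)$ is strictly better than $f$ for everyone. Express it as a mixture of deterministic rules and approximate the weights by rationals. This yields a periodic sequence of maps $\chi_t:\Theta\to\Theta$ such that the average of $v(f\circ\chi_t)$ over a cycle exceeds $v^*$ in every coordinate. For some $\epsilon>0$ and all $\delta$ close to one, following these rules from any date $t$ has a value $\tilde v^t$ with $\tilde v^t_i\ge v_i^*+\epsilon$ for all $i$.

Take an equilibrium $\sigma$ of an implementing regime. Let the agents follow $\sigma$ while pretending that each $\theta^t$ is $\chi_t(\theta^t)$, until someone sends a message of probability zero. Thereafter they follow $\sigma$, keeping the pretended past states and using the true future ones. Play after such a deviation is an equilibrium.

Before a deviation, the pretended history has positive probability under $\sigma$. Every prescribed message profile therefore yields $(f(s),v^*)$ under $\sigma$, where $s=\chi_t(\theta^t)$. Under the new strategies it yields $(f(s),\tilde v^{t+1})$. Each agent is thus indifferent among his prescribed messages, and obtains at least $v_i^*+\epsilon-\rho\Lambda$.

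Any other message yields the same expected allocation $(x,z)$ as under $\sigma$, where it was unprofitable at $s$. Hence $z_i\le v_i^*+2\rho\Lambda$, and the message is worth at most $v_i^*+3\rho\Lambda$. Once $4\rho\Lambda\le\epsilon$, the new profile is an equilibrium whose value differs from $v^*$. This contradicts implementation, and the threshold for $\delta$ does not depend on the regime.

**(c)** For a given $f$, list the $n$ unit vectors together with the vectors
$$u(f(\theta),\theta)-u(a,\theta),\qquad\theta\in\Theta,\ a\in B\setminus\{f(\theta)\}.$$
These differences vary freely with $u$, so the determinant of any $n$ members of the list is a nonzero polynomial in $u$. There are finitely many deterministic SCFs. Outside a closed null set of utility profiles, any $n$ members of each list are therefore linearly independent. In particular, $f$ has no ties.

Suppose that $f$ is weakly efficient in its range. By separation, some $\lambda\ne0$ has a nonnegative inner product with every member of the list. If $f$ were not strictly utilitarian in its range, no vector would have a positive inner product with every member. By Gordan's theorem, a nontrivial nonnegative combination of the list would then vanish. Its support is linearly dependent, so it has more than $n$ members and spans $\mathbb R^n$. But $\lambda$ is orthogonal to each of these members, contradicting $\lambda\ne0$.

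For these utility profiles, weak efficiency, efficiency and strict utilitarianism in the range thus coincide. Parts (a) and (b) complete the proof. ∎
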